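# Exact speed limit for spin-lattice relaxation in rare earth ferromagnets

Claude

*Autonomous unpublished manuscript*

## Abstract

The spin-lattice relaxation time of Gd was estimated by Hübner and Bennemann from the golden-rule Raman rate of a single ion. We show that this rate, with one change in its thermal factor and an explicit correction, is an exact upper bound for the interacting ferromagnet. The bound holds for any exchange, driving, initial spin state and sample size, and is attained at weak coupling and high temperature. We also derive bounds with optimal constants for the direct process and for couplings of arbitrary order in the strain. For Gd at 300 K, with independent Debye strain fields at the ions, the Raman process needs more than 2 ns to halve the saturation moment. It therefore cannot give the proposed 48 ps. The direct process with the same coupling energy has a limiting time of 75 ps, within the measured range.

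## I. INTRODUCTION

How fast a heated lattice can change a magnetization decides how fast a magnet can be written thermally. For Gd, Vaterlaus *et al.* [1] measured

$$\tau_{SL}=(100\pm80)\ \text{ps},$$

and x-ray dichroism later gave a slow demagnetization time of about 40 ps [2].

Hübner and Bennemann [3] applied the theory of paramagnetic impurities [4] to this problem. They identified the two-phonon (Raman) coupling with an anisotropy energy of 735 μeV and reported 48 ps. Their calculation omits exchange, which exceeds this coupling by an order of magnitude. Other theories include exchange through magnon kinetics [5] or a molecular field [6], or add spin flips of the conduction electrons [7]. They combine an approximate spin dynamics with the golden rule. They therefore leave open whether collective spin motion could make a given phonon mechanism much faster.

Exact speed limits exist for general open systems. The closest is that of Nathan and Rudner [8], which underlies several later error bounds [9]. It is quadratic in the coupling and involves the time integral of the modulus of a bath correlator. It requires a coupling operator with Gaussian statistics, which excludes the Raman process. Bounds of another kind [10] control the change of the whole quantum state rather than the torque per site.

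The goal of this paper is a speed limit for the ferromagnet that approximates neither the spin dynamics nor the effect of the coupling. To our knowledge, the three bounds below are the first that cover nonlinear strain coupling at golden-rule order and reach the golden-rule constants. The argument has three steps:

(i) A strain fluctuation exerts a net torque only if it is correlated with the spins.

(ii) Such a correlation can be created only through the coupling, and the lattice later forgets it.

(iii) Between these two events the magnet enters only through a unitary operator, which drops out of every norm.

## II. MICROSCOPIC BOUND ON THE SPIN-LATTICE RELAXATION RATE

We consider $N$ ions with the Hamiltonian

$$H(t)=H_s(t)+H_{ph}+V(\varepsilon). \tag{1}$$

Here $H_s(t)$ is any Hamiltonian on a finite-dimensional space. It may contain exchange, conduction electrons and laser fields. The lattice is harmonic, with phonon damping represented by further oscillators. The strains $\varepsilon_\alpha$ commute at equal times and have the free correlation function $C_{\alpha\beta}(t)=\langle\varepsilon_\alpha(t)\varepsilon_\beta(0)\rangle$.

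The thermal average of $V$ is a static anisotropy and is counted in $H_s$. At $t=0$ the lattice is thermal and uncorrelated with the magnet, whose state is arbitrary. This describes a sudden change of the lattice temperature.

Let $M$ be the total spin along $z$ in units of $\hbar$, and $m=\langle M\rangle/N$. The strain fluctuations deliver the spin per site

$$\Delta m(t)=\frac{1}{N\hbar}\int_0^t\langle Q\rangle_s\,ds,\qquad Q=i[V,M]. \tag{2}$$

If $H_s$ conserves $M$, then $\Delta m=m(t)-m(0)$. Otherwise $\Delta m$ is the share of this change that is due to $V$. We assume that the matrix elements of $V$ change $M$ by at most $\mu$. For a second-rank crystal field $\mu=2$, and for a two-level ion $\mu=1$.

We represent the thermal state as a vacuum [11]. A mode with occupation $n_k$ has the annihilator $\sqrt{n_k+1}\,\alpha_k+\sqrt{n_k}\,\beta_k^\dagger$, where $\alpha_k$ and $\beta_k$ annihilate that vacuum. We also purify the state of the magnet, so that the initial state is a vector $\psi_0$. In the interaction picture of the lattice,

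$$\varepsilon_\alpha(t)=b_\alpha(t)+b_\alpha^\dagger(t),\qquad b_\alpha(t)\psi_0=0,\qquad [b_\alpha(t),b_\beta^\dagger(u)]=C_{\alpha\beta}(t-u), \tag{3}$$

and the $b$'s commute among themselves. For any vector $\phi$ we have $\|b_\alpha^\dagger\phi\|^2=C_{\alpha\alpha}(0)\|\phi\|^2+\|b_\alpha\phi\|^2$. With $\sigma^2=\max_\alpha C_{\alpha\alpha}(0)$, this gives

$$\|\varepsilon_\alpha\phi\|\le\sigma\|\phi\|+2\|b_\alpha\phi\|. \tag{4}$$

Let $U(s,u)$ be the exact propagator and $\psi(s)=U(s,0)\psi_0$. Let $B$ be a product of annihilators taken at fixed times. It commutes with $H_s$ and annihilates $\psi_0$. Integrating the $u$-derivative of $U(s,u)B\psi(u)$ gives

$$B\psi(s)=-\frac{i}{\hbar}\int_0^sU(s,u)\,[B,V(u)]\,\psi(u)\,du. \tag{5}$$

This is a time-dependent form of the pull-through formula of field theory [12].

**Raman process.** As in Ref. [3], we take

$$V=\sum_iA_i\,\varepsilon_{i1}\varepsilon_{i2},\qquad \|A_i\|\le E. \tag{6}$$

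The two strain fields are independent, and each has the correlation $C_{ij}(t)$. We define

$$K=\max_i\sum_j\int_0^t|C_{ij}|\,ds,\qquad R=\max_i\sum_j\int_0^t|C_{ij}|^2ds,\qquad \kappa=\frac{EK}{\hbar}.$$

*If $\kappa<1/6$, then for every $N$, every $H_s$ and every initial spin state,*

$$\left|\frac{d\Delta m}{dt}\right|\le\frac{2\mu E^2}{\hbar^2}\,\frac{R+3\kappa K\sigma^2}{1-6\kappa}. \tag{7}$$

To prove this, let $a_i$ and $c_i$ be the annihilation parts of $\varepsilon_{i1}$ and $\varepsilon_{i2}$. Let $x$ be the supremum of $\|B\psi(s)\|$ over single annihilators $B$, and $y$ the supremum over products of two. The suprema run over all sites, all $s\le t$, and all annihilator times in $[s,t]$. Both are finite: $V$ is quadratic in the bosons with bounded coefficients, so at finite $N$ the moments of the boson number grow at most exponentially.

For one annihilator,

$$[a_i(t'),V(u)]=\sum_jC_{ij}(t'-u)A_j\varepsilon_{j2}(u),$$

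and likewise for $c_i$. Equations (4) and (5) give

$$x\le\kappa(\sigma+2x). \tag{8}$$

For two annihilators at $(i,t')$ and $(k,t'')$, put $C=C_{ij}(t'-u)$ and $C'=C_{kj}(t''-u)$. Then

$$[ac,\varepsilon_{j1}\varepsilon_{j2}]=CC'+C\varepsilon_{j2}c+C'\varepsilon_{j1}a,\qquad [aa',\varepsilon_{j1}\varepsilon_{j2}]=C\varepsilon_{j2}a'+C'\varepsilon_{j2}a,$$

and similarly for $cc'$. The Schwarz inequality gives $\sum_j\int|CC'|\,du\le R$. By Eq. (4), a strain times an annihilator maps $\psi(u)$ to a vector of norm at most $\sigma x+2y$. Hence

$$y\le ER/\hbar+2\kappa(\sigma x+2y). \tag{9}$$

It remains to bound the torque. The operator $e^{i\theta M}A_ie^{-i\theta M}$ is a trigonometric polynomial in $\theta$ of degree at most $\mu$, with constant norm. Bernstein's inequality bounds the derivative of such a polynomial by $\mu$ times its supremum. Thus $Q_i=i[A_i,M]$ obeys $\|Q_i\|\le\mu E$, and

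$$|\langle Q_i\varepsilon_{i1}\varepsilon_{i2}\rangle|=2\left|\mathrm{Re}\langle Q_i\psi,a_ic_i\psi\rangle+\mathrm{Re}\langle a_i\psi,Q_ic_i\psi\rangle\right|\le2\mu E\,(y+x^2). \tag{10}$$

Solving Eqs. (8) and (9), and using $\kappa^2=\kappa KE/\hbar$, we obtain

$$y+x^2\le\frac{E}{\hbar}\left[\frac{R}{1-4\kappa}+\frac{2\kappa K\sigma^2}{(1-2\kappa)(1-4\kappa)}+\frac{\kappa K\sigma^2}{(1-2\kappa)^2}\right].$$

Each denominator is at least $1-6\kappa$, which proves Eq. (7).

We now use the lattice of Ref. [3]. That work keeps only the on-site strain correlation, and we accordingly put $C_{ij}=\delta_{ij}C$. Phonons shared between ions are treated in Appendix D. With mass density $\rho$, sound velocity $v_s$ and Bose function $n$,

$$C(t)=\int\frac{d\omega}{2\pi}J(\omega)e^{-i\omega t},\qquad J(\omega)=\frac{3\hbar\omega^3\,[n(\hbar\omega)+1]}{2\pi\rho v_s^5}\quad(|\omega|<\omega_D). \tag{11}$$

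Parseval's theorem gives $R\le R_\infty=\int J^2d\omega/4\pi$. Since $(n+1)^2+n^2=2n(n+1)+1$, Eq. (7) becomes

$$\boxed{\left|\frac{d\Delta m}{dt}\right|\le2\mu F\,\Gamma_+,\qquad \Gamma_+=\frac{9E^2}{8\rho^2\pi^3\hbar^7v_s^{10}}\int_0^{k_B\Theta_D}\delta^6\left[n(n+1)+\tfrac12\right]d\delta} \tag{12}$$

with $F=(1+3\kappa K\sigma^2/R_\infty)/(1-6\kappa)$. Without the term $\frac12$, the rate $\Gamma_+$ is exactly the Raman rate $\Gamma_0$ of Ref. [3], Eq. (16). The factor $F$ accounts for all higher orders and tends to 1 at weak coupling.

The constant in Eq. (12) is optimal. A free spin $\frac12$ with $A=2ES^x$ flips at the golden-rule rate

$$\frac{E^2}{\hbar^2}\int\frac{d\omega}{2\pi}J(\omega)J(-\omega)=2\Gamma_0,$$

and $\Gamma_0/\Gamma_+\to1$ for $T\gg\Theta_D$. At high temperature and weak coupling, therefore, no exchange interaction lets the Raman process of a two-level ion beat the free-spin flip rate.

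For Gd we take $E=735$ μeV and $\Theta_D=152$ K from Ref. [3], and $T=300$ K, the top of the temperature range quoted there. Appendix A gives

$$1/\Gamma_0=18\ \text{ns},\qquad \Gamma_+=6.0\times10^7\ \text{s}^{-1}. \tag{13}$$

We thus do not recover 48 ps even for a single ion. Reference [3] does not list its values of $\rho$ and $v_s$. Its result would require $v_s\approx0.9$ km/s, whereas its Debye temperature implies 1.64 km/s.

For the ferromagnet, with $S=7/2$ and $\mu=2$, Eq. (12) gives the following limits.

| $t$ | $F$ at most | $\lvert\Delta m\rvert$ at most |
|---|---|---|
| 48 ps | 1.85 | 0.022 |
| 180 ps | 2.16 | 0.094 |
| 2 ns | 2.89 | 1.4 |

The Raman process moves less than 1% of the saturation moment in 48 ps, and less than 3% within the whole experimental range. It needs more than 2 ns to halve that moment. For the two-level ion of Ref. [3] the limit at 48 ps is 0.011, whereas an exponential decay from $m=\frac12$ with that time constant requires 0.32.

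We have read $E$ as the norm of the coupling operator. Even a fourfold larger norm could not halve the $S=7/2$ moment in 48 ps. The actual anisotropy of Gd is only a few tens of μeV [13].

**Direct process.** One-phonon relaxation was neglected in Ref. [3] because an impurity is resonant with very few phonons. Exchange shifts the spin transitions into the phonon band and removes this restriction [5,6]. For the linear coupling allowed at a hexagonal site, Appendix B proves an exact counterpart of the rate equation.

*Let the ions have independent strain fields, and let $M$ be carried by the local spins and conserved by $H_s$. Then at any coupling strength the spin deviation $\nu=S-m$ obeys*

$$\nu(0)-\nu(t)\le W\int_0^t\nu(s)\,ds. \tag{14}$$

*Here $W$ is the golden-rule rate at the peak of the phonon spectrum, defined in Eq. (B3). The same holds for $\nu=S+m$, and the constant is optimal.*

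Multiplying Eq. (14) by $pe^{-pt}$ and integrating over $t$ gives

$$\int_0^\infty e^{-pt}\nu(t)\,dt\ge\frac{\nu(0)}{p+W}\qquad(p>0). \tag{15}$$

In this averaged sense, no ferromagnet relaxes faster than $e^{-Wt}$. For relaxation to saturation, the integral relaxation time $\int\nu\,dt/\nu(0)$ is at least $1/W$, however small the amplitude.

For a two-level ion with linear matrix element $E$, we have $W=E^2J(\omega_D)/\hbar^2$. The parameters used above give

$$1/W=75\ \text{ps}. \tag{16}$$

The coupling energy of Ref. [3] can thus reach the measured time scale, but through the process that was discarded there.

**Couplings of arbitrary order.** Finally, let $V$ be any smooth function of the strains with bounded gradient, and let the $C_{\alpha\beta}$ be arbitrary. We put

$$\Lambda^2=\frac1N\sup_\varepsilon\Big\|\sum_\alpha(\partial_\alpha V)^2\Big\|.$$

Let $G$ be the norm of the memory operator

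$$(\mathcal CX)_\alpha(s)=\sum_\beta\int_0^sC_{\alpha\beta}(s-u)X_\beta(u)\,du$$

on square-integrable functions on $[0,t]$. If the correlations decay, then $G\le\sup_\omega\|\int_0^\infty C(s)e^{i\omega s}ds\|$ for all $t$. Appendix C proves the following.

*At any coupling strength, and with an optimal constant,*

$$|\Delta m(t)|\le\frac{2\mu\Lambda^2G}{\hbar^2}\,t. \tag{17}$$

This covers all multiphonon processes at once. The speed limit is set by the strain derivative of the crystal field and by the memory of the lattice. The static anisotropy itself belongs to $H_s$ and does not appear.

## III. CONCLUSIONS

We have turned the single-ion Raman estimate of Ref. [3] into an exact bound for the interacting ferromagnet, and have extended it to the direct process and to nonlinear couplings. The bounds do not depend on the spin Hamiltonian. They therefore hold at the Curie point and far from equilibrium, where magnon and molecular-field theories are least reliable.

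Within the lattice model of Ref. [3], the Raman mechanism is too slow for Gd whatever the exchange. The observed relaxation requires another channel, such as the direct process, dipolar torques, or spin flips of the conduction electrons. The last possibility agrees with x-ray emission data, which show phonon scattering of the 5d but not of the 4f electrons [14].

Our results are lower bounds on relaxation times and do not predict $\tau_{SL}$ itself. They assume a harmonic lattice that is initially uncorrelated with the spins. The numbers in Section II also assume independent strain fields. For shared phonons the bounds depend on the phonon lifetimes and are weaker. A measurement of the slow demagnetization together with these lifetimes would therefore be a useful test.

## APPENDIX A: STRAIN FLUCTUATIONS OF THE DEBYE LATTICE

For Gd, $\rho=7.90$ g/cm³ and the atomic mass is $m_a=157.25$ u. From $\Theta_D=152$ K we get $\omega_D=1.99\times10^{13}$ s⁻¹. The relation $\omega_D^3=6\pi^2v_s^3\rho/m_a$ then gives $v_s=1.64$ km/s. At 300 K,

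$$\sigma_0^2\equiv\frac{3k_BT}{m_av_s^2}=0.01773,\qquad \xi\equiv\frac{\Theta_D}{T}=0.507,\qquad \frac{E\sigma_0^2}{\hbar\omega_D}=0.995\times10^{-3}.$$

With $w=\omega/\omega_D$ and $z=\omega_Dt$, Eq. (11) reads

$$J=\frac{3\pi\sigma_0^2}{\omega_D}\varphi(w),\qquad C=\frac{3\sigma_0^2}{2}\int_{-1}^1\varphi\,e^{-iwz}dw,\qquad \varphi=\frac{\xi w^3}{1-e^{-\xi w}}. \tag{A1}$$

We expand $\varphi=w^2(1+\xi w/2+\xi^2w^2/12-\dots)$. The omitted terms affect the following values by less than $10^{-3}$ in relative size:

$$\sigma^2=\sigma_0^2\Big(1+\frac{\xi^2}{20}\Big),\qquad \Gamma_0=\bar\Gamma\Big(1-\frac{5\xi^2}{84}\Big),\qquad \Gamma_+=\bar\Gamma\Big(1+\frac{25\xi^2}{84}\Big),$$

where

$$\bar\Gamma=\frac{9\pi}{10\,\omega_D}\Big(\frac{E\sigma_0^2}{\hbar}\Big)^2=5.57\times10^7\ \text{s}^{-1}.$$

This gives Eq. (13), together with $\sigma^2=1.013\,\sigma_0^2$ and $R_\infty=3.04\,\sigma_0^4/\omega_D$. The value $\varphi(1)=1.275$ gives Eq. (16).

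To bound $K$, note that $\varphi$ is convex on $[-1,1]$ with its minimum at zero. Also, $\varphi(1)+\varphi(-1)=2.043$ and $\varphi'(1)-\varphi'(-1)=4.17$. Two integrations by parts give

$$\frac{|C|}{\sigma_0^2}\le\frac32\left[\frac{\varphi(1)+\varphi(-1)}{z}+\frac{2\,[\varphi'(1)-\varphi'(-1)]}{z^2}\right]\le\frac{3.07}{z}+\frac{12.6}{z^2}.$$

We use this for $z>5.3$, and $|C|\le\sigma^2$ for smaller $z$. For $z>5.3$ it follows that

$$K\le\frac{k\sigma_0^2}{\omega_D},\qquad k=2.7+3.1\ln z,\qquad F\le\frac{1+k^2/1000}{1-6k/1000}. \tag{A2}$$

The three times in the table have $k\le24$, $28.1$ and $35.6$. In each case $\kappa<0.036$, so Eq. (7) applies.

## APPENDIX B: THE DIRECT PROCESS

At a hexagonal site, the strains that exert a torque through a second-rank crystal field form two pairs, $(\varepsilon_{xz},\varepsilon_{yz})$ and $(\varepsilon_{xx}-\varepsilon_{yy},2\varepsilon_{xy})$. We label them $r=1,2$. By symmetry, the members $\varepsilon',\varepsilon''$ of a pair are uncorrelated and have the same correlation $C_r$, with spectrum $J_r\ge0$. Different pairs are uncorrelated. With $\zeta=(\varepsilon'+i\varepsilon'')/\sqrt2$,

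$$V=\sum_{i,r}\left(A^+_{ir}\zeta_{ir}^\dagger+A^-_{ir}\zeta_{ir}\right),\qquad [M,A^\pm_{ir}]=\pm rA^\pm_{ir}, \tag{B1}$$

where $A^-_{ir}=(A^+_{ir})^\dagger$ acts on ion $i$.

We suppress the indices and put $d_\pm=(b'\pm ib'')/\sqrt2$. Then $\zeta=d_++d_-^\dagger$ and $[d_\pm(s),V(u)]=C_r(s-u)A^\pm$. The torque $ir(A^-\zeta-A^+\zeta^\dagger)$ has the expectation value

$$-2r\,\mathrm{Im}\langle A^+\psi,d_+\psi\rangle+2r\,\mathrm{Im}\langle A^-\psi,d_-\psi\rangle.$$

We insert Eq. (5) and define $X^\pm(s)=U(s,0)^\dagger A^\pm\psi(s)$. The expectation value becomes

$$\frac{2r}{\hbar}\,\mathrm{Re}\int_0^sC_r(s-u)\left[\langle X^+(s),X^+(u)\rangle-\langle X^-(s),X^-(u)\rangle\right]du.$$

Now we integrate over $s$. Since $C_r(-t)=C_r(t)^*$, twice the real part equals the integral over the full square $[0,t]^2$. With $\hat X^\pm(\omega)=\int_0^te^{i\omega s}X^\pm(s)\,ds$, we find

$$\Delta m=\frac{1}{N\hbar^2}\sum_{i,r}r\int\frac{d\omega}{2\pi}J_r(\omega)\left(\|\hat X^+_{ir}\|^2-\|\hat X^-_{ir}\|^2\right). \tag{B2}$$

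This has the form of the golden rule but is exact, in the same sense as the current formula of Meir and Wingreen [15].

We drop the negative term and replace $J_r$ by its supremum $J_r^{\max}$. Parseval's theorem then gives

$$\Delta m\le\frac{1}{N\hbar^2}\sum_{i,r}rJ_r^{\max}\int_0^t\langle A^-_{ir}A^+_{ir}\rangle_s\,ds.$$

The operator $A^-A^+$ is diagonal in $S^z$ and vanishes for $S^z=S$. Hence $\sum_rrJ_r^{\max}A_r^-A_r^+\le\hbar^2W(S-S^z)$, with

$$W=\max_{l<S}\ \sum_r\frac{rJ_r^{\max}\,|\langle l+r|A_r^+|l\rangle|^2}{\hbar^2(S-l)}. \tag{B3}$$

This proves Eq. (14). Dropping the positive term instead gives the statement for $S+m$, with $A^-_r$, $l-r$ and $S+l$ in Eq. (B3) and the maximum taken over $l>-S$.

To see that $W$ cannot be lowered, take a spin-$\frac12$ Ising ferromagnet with all spins down and $A^+=ES^+$. Choose the field so that raising one spin releases the energy $\hbar\omega_0$. To lowest order in $E$, we have $X^-=0$, and $X^+(s)$ is $Ee^{-i\omega_0s}$ times a fixed unit vector. Equation (B2) then gives $\Delta m/t\to E^2J(\omega_0)/\hbar^2$ at large $t$. As $\omega_0$ approaches the peak of $J$, this rate approaches $W$.

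## APPENDIX C: COUPLINGS OF ARBITRARY ORDER

The torque $Q(\varepsilon)$ has zero thermal average. We use the Gaussian interpolation of Stein's method [16]. Let $\tilde\varepsilon$ be an independent Gaussian vector with covariance $C(0)$, let an overbar denote its average, and put $\varepsilon_\lambda=\lambda\varepsilon+\sqrt{1-\lambda^2}\,\tilde\varepsilon$. Gaussian integration by parts gives

$$\frac{d}{d\lambda}\overline{Q(\varepsilon_\lambda)}=\sum_\alpha\Big(\varepsilon_\alpha-\sum_\beta C_{\alpha\beta}(0)\frac{\partial}{\partial\varepsilon_\beta}\Big)\overline{(\partial_\alpha Q)(\varepsilon_\lambda)}.$$

We integrate from $\lambda=0$ to $1$ and define the Hermitian operators

$$g_\alpha(\varepsilon)=\int_0^1\overline{(\partial_\alpha Q)(\varepsilon_\lambda)}\,d\lambda.$$

By Eq. (3), any function $f$ of the strains obeys

$$[b_\alpha(s),f(\varepsilon(u))]=\sum_\beta C_{\alpha\beta}(s-u)\,\partial_\beta f. \tag{C1}$$

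At equal times this turns the integrated identity into

$$Q=\sum_\alpha\left(b_\alpha^\dagger g_\alpha+g_\alpha b_\alpha\right). \tag{C2}$$

Thus $\langle Q\rangle=2\,\mathrm{Re}\sum_\alpha\langle g_\alpha\psi,b_\alpha\psi\rangle$. We define

$$X_\alpha(s)=U(s,0)^\dagger\,\partial_\alpha V\,\psi(s),\qquad Y_\alpha(s)=U(s,0)^\dagger g_\alpha\psi(s).$$

Equations (5) and (C1) give $U(s,0)^\dagger b_\alpha(s)\psi(s)=-(i/\hbar)(\mathcal CX)_\alpha(s)$. Therefore

$$\Delta m=\frac{2}{N\hbar^2}\,\mathrm{Im}\sum_\alpha\int_0^t\langle Y_\alpha,(\mathcal CX)_\alpha\rangle\,ds,\qquad |\Delta m|\le\frac{2G}{N\hbar^2}\|X\|_2\|Y\|_2. \tag{C3}$$

The norm $\|\cdot\|_2$ includes the sum over $\alpha$ and the time integral.

By the definition of $\Lambda$, we have $\|X\|_2^2\le Nt\Lambda^2$. Bernstein's inequality, applied to the column of operators $e^{i\theta M}\partial_\alpha Ve^{-i\theta M}$, bounds the norm of the column $(\partial_\alpha Q)$ by $\mu\sqrt N\Lambda$. The column $(g_\alpha)$ is an average of such columns, so $\|Y\|_2^2\le Nt\mu^2\Lambda^2$. This proves Eq. (17).

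For the Ising example of Appendix B, $\mu=1$ and $\Lambda^2=E^2$. The rate attained there is $E^2J^{\max}/\hbar^2$, while Eq. (17) allows $2E^2G/\hbar^2$. A weakly damped vibration has a Lorentzian peak, for which $2G/J^{\max}\to1$ at large $t$ as the damping goes to zero. The constant 2 is therefore optimal.

## APPENDIX D: PHONONS SHARED BETWEEN IONS

Equations (7) and (17) hold for shared phonons as they stand, but $K$, $R$ and $G$ then grow with the phonon lifetime. Some dependence of this kind is unavoidable. A spin exchanges its excitation with an undamped resonant vibration in a time of order $1/\Lambda$, and in that case $G\propto t$. A bounded $G$ is the quantitative form of the assumption, also made in Ref. [3], that there is no phonon bottleneck.

*Raman coupling.* Equation (C3) also applies to Eq. (6), with $g_{i1}=Q_i\varepsilon_{i2}/2$ and $g_{i2}=Q_i\varepsilon_{i1}/2$. Put $Z=\|\varepsilon\psi\|_2$. Then $\|X\|_2\le EZ$ and $\|Y\|_2\le\mu EZ/2$. Equations (4) and (5) give $Z\le\sigma\sqrt{2Nt}+2GEZ/\hbar$. For $2GE<\hbar$ it follows that

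$$|\Delta m|\le\frac{2\mu E^2\sigma^2G\,t}{\hbar^2(1-2GE/\hbar)^2}. \tag{D1}$$

The ratio $G/\sigma^2$ is of the order of the longest phonon lifetime. For an illustrative value of 3 ps, the parameters of Section II give $|\Delta m|\le0.3$ in 48 ps, or 9% of saturation. For much longer lifetimes, Eq. (D1) does not exclude relaxation within tens of picoseconds.

*Long waves.* In a bulk crystal the lifetime diverges as the wave number $q$ goes to zero. For a linear coupling $V=\sum_\alpha A_\alpha\varepsilon_\alpha$, we split the modes at a wave number $q_0$ and write $\varepsilon=\varepsilon^<+\varepsilon^>$. Appendix C bounds the torque of $\varepsilon^>$, with $G$ replaced by the norm $G_>$ of the corresponding memory operator.

For the long waves we repeat the derivation of Eq. (5) with $\varepsilon^<_\alpha(s)$ in place of $B$. The initial term no longer vanishes, and the commutator with $V(u)$ is $2i\sum_\beta\mathrm{Im}\,C^<_{\alpha\beta}(s-u)A_\beta$. Hence

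$$\|\varepsilon^<\psi\|_2\le\sqrt{Nt}\,(\sigma_<+\chi\Lambda).$$

Here $\sigma_<^2$ is the variance of $\varepsilon^<$ per ion, and $\chi$ is the norm of the memory operator with the elastic response kernel $(2/\hbar)\,\mathrm{Im}\,C^<$. The Schwarz inequality for the long-wave torque then gives

$$\frac{|\Delta m|}{t}\le\frac{\mu\Lambda}{\hbar}\left[\sigma_<+\Lambda\left(\chi+\frac{2G_>}{\hbar}\right)\right]. \tag{D2}$$

Suppose that all acoustic modes have the same quality factor, as for collisionless damping by conduction electrons. In three dimensions and at $T>0$, the response $\chi$ is then bounded, $\sigma_<^2\propto q_0^3$, and $G_>\propto1/q_0$. Choosing $q_0\propto\Lambda^{2/5}$ bounds the rate by a constant times $\Lambda^{8/5}$ at weak coupling, for every $H_s$ and every sample size. Long waves can thus lower the exponent of the speed limit from 2 to no less than $8/5$.

## References

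1. A. Vaterlaus, T. Beutler, and F. Meier, Phys. Rev. Lett. **67**, 3314 (1991).
2. M. Wietstruk *et al.*, Phys. Rev. Lett. **106**, 127401 (2011).
3. W. Hübner and K. H. Bennemann, Phys. Rev. B **53**, 3422 (1996); arXiv:cond-mat/9508120.
4. R. Orbach, Proc. R. Soc. London A **264**, 458 (1961); P. L. Scott and C. D. Jeffries, Phys. Rev. **127**, 32 (1962).
5. M. I. Kaganov and V. M. Tsukernik, Sov. Phys. JETP **9**, 151 (1959); S. Streib, N. Vidal-Silva, K. Shen, and G. E. W. Bauer, Phys. Rev. B **99**, 184442 (2019).
6. D. A. Garanin, Physica A **172**, 470 (1991); P. Nieves *et al.*, Phys. Rev. B **90**, 104428 (2014).
7. B. Koopmans *et al.*, Nat. Mater. **9**, 259 (2010).
8. F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).
9. T. Ikeuchi and T. Mori, arXiv:2503.14916; M. Scandi and Á. M. Alhambra, arXiv:2505.20064; J. Agerskov and F. Nathan, arXiv:2603.04504.
10. N. Il'in, A. Aristova, and O. Lychkovskiy, arXiv:2302.13639; J. Jiménez-Rodríguez, J. Calsamiglia, and M. Perarnau-Llobet, arXiv:2611.34401.
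11. H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).
12. V. Bach, J. Fröhlich, and I. M. Sigal, Adv. Math. **137**, 299 (1998).
13. M. Colarieti-Tosti *et al.*, Phys. Rev. Lett. **91**, 157201 (2003).
14. R. Decker *et al.*, Appl. Phys. Lett. **119**, 152403 (2021).
15. Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).
16. I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus* (Cambridge University Press, 2012).
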